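\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\length}{length}
\newcommand{\mm}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{A short proof of the linear Arithmetic Fundamental Lemma of $\GL_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a non-Archimedean local field of any characteristic. Qirui Li proved the linear Arithmetic Fundamental Lemma for $\GL_4(F)$ and the unit Hecke function by means of a recursive algorithm for an integral of resultants. We give a short elementary proof. Putting the conjugate-linear part of the variable of integration in Smith normal form reduces the integral to geometric series.
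\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The linear Arithmetic Fundamental Lemma (linear AFL) predicts that the intersection number of two CM cycles on a Lubin--Tate space of height $2h$ is the derivative of an orbital integral on $\GL_{2h}$. It was conjectured by W.~Zhang (see \cite{Li18}), and it is the arithmetic counterpart of the Guo--Jacquet fundamental lemma \cite{Guo96}.

Li expressed the intersection number as an integral in \cite{Li18}. In \cite{Li19} he evaluated that integral and proved the conjecture for $h=2$ and the unit Hecke function. The papers \cite{LM22,HM23} use this theorem as an input, and \cite{Li25} treats the variant with two different quadratic extensions. We know of no proof other than the original one. The purpose of this paper is to give a much shorter one.

\subsection{The linear AFL}
Let $F$ be a non-Archimedean local field, with valuation $v$, uniformizer $\pi$ and residue field $\FF_q$. Let $K/F$ be the unramified quadratic extension, with conjugation $x\mapsto\bar x$, norm $\Nm$ and trace $\Tr$. We extend $v$ to $K$ and write $\OO_K=\OO_F[\zeta]$.

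The arithmetic-geometric side starts from the central division algebra $D$ of invariant $\frac14$ over $F$. Its maximal order $\OO_D$, with maximal ideal $\mathfrak m_D$, is the endomorphism ring of the one-dimensional formal $\OO_F$-module of height $4$ over $\overline{\FF}_q$. Take two $F$-embeddings $\varphi_1,\varphi_2:K\to D$ such that
\begin{equation}\label{hyp}
\varphi_1\neq\varphi_2,\qquad \varphi_1(\zeta)\equiv\varphi_2(\zeta)\pmod{\mathfrak m_D}.
\end{equation}
The congruence says that they induce the same action on the Lie algebra, or equivalently that they are conjugate under $\OO_D^\times$. They define two CM cycles $Z(\varphi_1)$ and $Z(\varphi_2)$ on the Lubin--Tate space.

The analytic side starts from two embeddings $\tau_1,\tau_2:F\times F\to\Mat_4(F)$, where
$$\tau_1(a,b)=\diag(a,a,b,b),\qquad \tau_2=g_\tau^{-1}\tau_1g_\tau,\qquad g_\tau\in\GL_4(F).$$
Let $H=\GL_2(F)\times\GL_2(F)$ be the centralizer of $\tau_1$. For $u=(x,y)\in H$ put $|u|=|\det(x^{-1}y)|_F$ and $\eta(u)=(-1)^{v(\det xy)}$. The orbital integral of the unit Hecke function is
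\begin{equation}\label{orb}
\Orb_\tau(s)=\int_{S\backslash (H\times H)}\mathbf 1_{\GL_4(\OO_F)}(u_1^{-1}g_\tau u_2)\,\eta(u_2)\,|u_1u_2|^s\,du_1\,du_2 .
\end{equation}
Here $S$ is the stabilizer of $g_\tau$, and the maximal compact subgroups of $H$ and $S$ have volume $1$. Moving $g_\tau$ within $Hg_\tau H$ multiplies \eqref{orb} by $\pm q^{ks}$ for some $k\in\ZZ$. We shall see that $\Orb_\tau(0)=0$, so this changes the derivative at $0$ by a sign at most.

\subsection{Matching of double structures}
As in \cite{Li19}, a pair $(\alpha_1,\alpha_2)$ of embeddings of $K$, or of $F\times F$, into a central simple algebra is called a \emph{double structure}. Our algebras have degree $4$. Over an algebraic closure $\overline F$ the quadratic algebra becomes $\overline F\times\overline F$, and the images of $(1,0)$ are two idempotents $p_1,p_2\in\Mat_4(\overline F)$ of rank $2$. Two double structures \emph{match} if their pairs of idempotents are conjugate. The element
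\begin{equation}\label{w}
w=\frac{(\alpha_1(\zeta)-\alpha_2(\bar\zeta))^2}{(\zeta-\bar\zeta)^2}=(p_1+p_2-1)^2=1-(p_1-p_2)^2
\end{equation}
satisfies $wp_1=p_1p_2p_1=p_1w$. (For $F\times F$, take $\zeta=(1,0)$ and $\bar\zeta=(0,1)$.) The \emph{invariant polynomial} is the characteristic polynomial of $w$ on the image of $p_1$. Matching double structures have the same invariant polynomial.

We write $P_\tau\in F[T]$ for the invariant polynomial of $(\tau_1,\tau_2)$. We also fix an embedding $\alpha:\OO_K\to\Mat_4(\OO_F)$, and for $g\in\GL_4(F)$ we write $P_g$ for the invariant polynomial of $(\alpha,g^{-1}\alpha g)$.

\subsection{Main result of the paper}
Put
$$\epsilon_F=\prod_{k=1}^4(1-q^{-k}),\qquad \epsilon_K=(1-q^{-2})(1-q^{-4}).$$
These are the proportions of invertible elements in $\Mat_4(\OO_F)$ and $\Mat_2(\OO_K)$. Let $dg$ be the Haar measure of total mass $1$ on $\GL_4(\OO_F)$, and let $\Res$ denote the resultant.

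\begin{thm}[Li \cite{Li19}]\label{main}
Suppose that $(\tau_1,\tau_2)$ matches $(\varphi_1,\varphi_2)$. Then
\begin{equation}\label{afl}
\pm\frac1{2\ln q}\left.\frac{d}{ds}\right|_{s=0}\Orb_\tau(s)
=\frac{\epsilon_F}{\epsilon_K^2}\int_{\GL_4(\OO_F)}|\Res(P_\tau,P_g)|_F^{-1}\,dg .
\end{equation}
More precisely, $v(P_\tau(1))=2m+1$ for an integer $m\ge0$, and both sides are equal to
$$N(m)=\sum_{0\le e\le l\le m}(-1)^e(m+1-e)\,q^l .$$
\end{thm}

By \cite[Theorem 1.2]{Li18}, the right side of \eqref{afl} is the intersection number of $Z(\varphi_1)$ and $Z(\varphi_2)$ whenever $P_\tau$ is irreducible and $P_\tau(0)P_\tau(1)\ne0$. These conditions hold by Lemma \ref{odd}, so Theorem \ref{main} is the linear AFL for $\GL_4$. Our proof of \eqref{afl} itself uses no result of \cite{Li18} or \cite{Li19}.

Condition \eqref{hyp} is left implicit in the statement in \cite{Li19}, and it is imposed in the final computation of that paper. Remark \ref{other} treats the remaining pairs and shows that the condition cannot be dropped.

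We now describe the method. Most of \cite{Li19} is devoted to the right side of \eqref{afl}. There one integrates over a symmetric space, fibers it over Grassmannians, computes Jacobians, and solves a system of recursions by residues. This yields an algorithm that also applies to certain orbits of higher rank, which we do not consider. For $\GL_4$ we replace all of it by two observations. Write $g(x)=Ax+B\bar x$ and make $B$ diagonal.
\begin{itemize}
\item The integrand is $q^{\min(2n,\,n+4i,\,4j)}$, where $n=2m+1$ and the integers $i,j$ are read off from $B$ and a single entry of $A$ (Proposition \ref{integrand}).
\item Up to simple factors, $(i,j)$ is distributed like the valuations of the first row and of the determinant of a random $2\times2$ matrix (Proposition \ref{volumes}).
\end{itemize}

These two propositions are the new ingredients. From \cite{Li19} we take the parameter $t$ of \S\ref{double} (the square of Li's polar stereographic coordinate) and the use of parity to rule out cancellation in the resultant. We also follow Li in counting lattices on the analytic side and in comparing the two sides through their differences. The description of the orbital integral by pairs of lattices in Lemma \ref{pairs} appears in \cite[\S3]{LM23} and \cite[\S3.1]{HM23}. We include its proof.

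Section \ref{double} contains two lemmas on double structures. Section \ref{geometric} computes the right side of \eqref{afl}. Section \ref{analytic} computes the left side and completes the proof.

\section{Double Structures}\label{double}

This section gives a determinant formula for invariant polynomials, and then describes those that come from $D$.

\begin{lem}\label{det}
Let $g=\left(\begin{smallmatrix}A&B\\C&E\end{smallmatrix}\right)$ be invertible, with $2\times2$ blocks. The invariant polynomial of the idempotents $p_1=\diag(1,1,0,0)$ and $p_2=g^{-1}p_1g$ is
$$P(T)=\frac1{\det g}\det\mm{(T-1)A}{B}{TC}{E}.$$
\end{lem}

\begin{proof}
Since $wp_1=p_1p_2p_1$, the polynomial $P$ is the characteristic polynomial of the upper left block of $p_2$. It is therefore the determinant of the block triangular matrix $(T-p_2)p_1+(1-p_1)$. Multiplying this matrix on the left by $g$ gives $(T-p_1)gp_1+g(1-p_1)$, which is the matrix in the statement.
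\end{proof}

From now on $w\in D$ denotes the element \eqref{w} attached to $(\varphi_1,\varphi_2)$.

\begin{lem}\label{odd}
The field $L=F[w]$ is a ramified quadratic extension of $F$, and $w$ is a unit with minimal polynomial $P_\tau$. For the normalized valuation $v_L$ of $L$, the element
$$t=1-w^{-1}$$
satisfies $v_L(t)=v(P_\tau(1))=n$, where $n=2m+1$ is odd and positive.
\end{lem}

\begin{proof}
Normalize the valuation of $D$ by $v_D(\pi)=4$. Put $\delta=\varphi_1(\zeta)-\varphi_2(\zeta)$ and $n=v_D(\delta)$. By \eqref{hyp} we have $0<n<\infty$. The quadratic equation of $\zeta$ gives
$$\delta\,\varphi_1(\zeta)=\varphi_2(\bar\zeta)\varphi_1(\zeta)-\Nm(\zeta)=\varphi_2(\bar\zeta)\,\delta .$$
By \eqref{hyp} again, conjugation by $\delta$ is non-trivial on the subfield $\FF_{q^2}$ of $\OO_D/\mathfrak m_D=\FF_{q^4}$. Units and the square of a uniformizer of $D$ act trivially on this subfield. Hence $n$ is odd.

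By \eqref{w} we have $1-w=\delta^2/(\zeta-\bar\zeta)^2$, so $v_D(1-w)=2n$. Thus $w$ is a unit, and $w\notin F$ because $4\nmid 2n$. The element $P_\tau(w)\in D$ kills the image of $p_1$, so it is not invertible, so it is zero. Therefore $L/F$ is quadratic and ramified, with $v_L=\frac12v_D$. Finally, $P_\tau(1)=N_{L/F}(1-w)$ has valuation $n$.
\end{proof}

\section{Computation of the intersection number}\label{geometric}

In this section we prove that the right side of \eqref{afl} equals $N(m)$. We first evaluate the integrand, then find the volumes of the sets on which it is constant, and finally sum the resulting series.

\subsection{The integrand}
Use $\alpha$ to identify $\OO_F^4$ with $\OO_K^2$. Since $K/F$ is unramified, each $g\in\Mat_4(\OO_F)$ is uniquely of the form
$$g(x)=Ax+B\bar x,\qquad A,B\in\Mat_2(\OO_K).$$
Extend scalars to $K$ and use the coordinates $(x,\bar x)$. Then $g$ has matrix $\left(\begin{smallmatrix}A&B\\ \bar B&\bar A\end{smallmatrix}\right)$, and the idempotent of $\alpha$ is $\diag(1,1,0,0)$. Put
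$$\Delta(X)=\det\mm{XA}{B}{\bar B}{\bar A}.$$
Then $\det g=\Delta(1)$, and Lemma \ref{det} gives $P_g(T)=T^2\Delta(1-T^{-1})/\Delta(1)$.

For $k_1,k_2\in\GL_2(\OO_K)$, the substitution $(A,B)\mapsto(k_1Ak_2,k_1B\bar k_2)$ multiplies $\Delta$ by the unit $\Nm(\det k_1k_2)$. Discarding the null set $\det B=0$, we can use it to bring $B$ to its Smith normal form
$$B=\diag(\pi^c,\pi^d),\qquad 0\le c\le d .$$
For such $B$ we have $\Delta(X)=\det(B)^2\det(1-XB^{-1}\bar AB^{-1}A)$. In terms of the entries of $A$, this reads
\begin{equation}\label{expand}
\begin{split}
\Delta(X)&=\Nm(\det A)X^2-MX+\pi^{2(c+d)},\\
M&=\pi^{2c}\Nm(a_{22})+\pi^{c+d}\Tr(a_{12}\bar a_{21})+\pi^{2d}\Nm(a_{11}).
\end{split}
\end{equation}
In particular $\Delta$ and $P_g$ have coefficients in $F$. Now $\Res(P_\tau,P_g)=N_{L/F}(P_g(w))$ and $P_g(w)=w^2\Delta(t)/\Delta(1)$. Since $L/F$ is ramified, the right side of \eqref{afl} is
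\begin{equation}\label{I}
I=\epsilon_K^{-2}\iint_{\Delta(1)\in\OO_F^\times}q^{v_L(\Delta(t))}\,dA\,dB,
\end{equation}
where $\Mat_2(\OO_K)$ carries the additive Haar measure of mass $1$. The inner integral over $A$ depends only on the Smith normal form of $B$.

\begin{prop}\label{integrand}
Let $B=\diag(\pi^c,\pi^d)$ with $c\le d$, and suppose that $\Delta(1)$ is a unit. Put
\begin{equation}\label{ij}
i=\min(c+v(a_{22}),\,d),\qquad j=c+d .
\end{equation}
Then $v_L(\Delta(t))=\min(2n,\,n+4i,\,4j)$.
\end{prop}

\begin{proof}
The three terms of $\Delta(t)$ have valuations
$$2n+4v(\det A),\qquad n+2v(M),\qquad 4j .$$
Since $n$ is odd, those which are finite are distinct modulo $4$. So $v_L(\Delta(t))$ is their minimum. If $\det A$ is not a unit, then $M$ or $\pi^{2j}$ is a unit, because $\Delta(1)$ is. The minimum is then at most $n$. Hence in every case
$$v_L(\Delta(t))=\min(2n,\,n+2v(M),\,4j).$$
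As $n+2j$ is the average of $2n$ and $4j$, this expression depends on $v(M)$ only through $\min(v(M),j)$. Since $2d\ge j$, formula \eqref{expand} gives $M\equiv\pi^{2c}\Nm(a_{22})\pmod{\pi^j}$, and therefore
$$\min(v(M),j)=\min(2c+2v(a_{22}),\,j)=\min(2i,j).$$
So we may replace $v(M)$ by $2i$.
\end{proof}

\subsection{The volumes}
Given a pair $(A,B)$, replace $B$ by its Smith normal form while keeping $A$, and then form $\Delta$, $i$ and $j$ as in \eqref{expand} and \eqref{ij}. Let $\mu(i,j)$ be $\epsilon_K^{-2}$ times the measure of the set of pairs with given $(i,j)$ for which $\Delta(1)$ is a unit. By \eqref{I} and Proposition \ref{integrand},
\begin{equation}\label{series}
I=\sum_{0\le i\le j}\mu(i,j)\,q^{\min(2n,\,n+4i,\,4j)} .
\end{equation}
Integrating the constant function $1$ in the same way gives $\sum\mu(i,j)=\epsilon_F/\epsilon_K^2$.

\begin{prop}\label{volumes}
Put $\theta=\dfrac{q^2-q-1}{q^2-1}$. For $1\le i\le j$ we have
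$$\mu(i,j)=q^{-2i-2j},\qquad \mu(0,j)=\theta q^{-2j}.$$
\end{prop}

\begin{proof}
Define $\mu^\circ(i,j)$ like $\mu(i,j)$, but require $\det A$, rather than $\Delta(1)$, to be a unit. We first show that $\mu^\circ(i,j)=q^{-2i-2j}$ for all $0\le i\le j$.

The valuation of a vector will mean the least valuation of its entries. As $A$ runs over $\GL_2(\OO_K)$, the row $\lambda=(a_{22},a_{21})$ is uniformly distributed among the vectors of valuation $0$, and
$$i=v\bigl(\lambda\diag(\pi^c,\pi^d)\bigr).$$
For fixed $B$, the distribution of $v(\lambda B)$ depends only on the Smith normal form of $B$. Hence $\epsilon_K\mu^\circ(i,j)$ is the probability that
$$v(\lambda B)=i\quad\text{and}\quad v(\det B)=j,$$
for $\lambda$ and $B\in\Mat_2(\OO_K)$ uniform and independent. The measure $dB$ is invariant under $\GL_2(\OO_K)$, so we may take $\lambda=(1,0)$. The first row of $B$ has valuation $i$ with probability $(1-q^{-4})q^{-4i}$. Given that row, $\det B$ is uniformly distributed in $\pi^i\OO_K$, so it has valuation $j$ with probability $(1-q^{-2})q^{-2(j-i)}$. The product is $\epsilon_Kq^{-2i-2j}$, as claimed.

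It remains to compare $\mu$ with $\mu^\circ$. For $j\ge1$, formula \eqref{expand} gives
$$\Delta(1)\equiv\Nm(\det A)-\pi^{2c}\Nm(a_{22})\pmod\pi .$$
If $i\ge1$, the last term vanishes modulo $\pi$, so $\mu(i,j)=\mu^\circ(i,j)$. If $i=0$, then $c=0$ and $a_{22}$ is a unit. As $a_{11}$ varies, the residue of $\det A$ is then uniformly distributed in $\FF_{q^2}$. For $\mu$ it must avoid the $q+1$ elements of a given non-zero norm, while for $\mu^\circ$ it must avoid only $0$. Thus $\mu(0,j)=\theta\mu^\circ(0,j)$.
\end{proof}

\subsection{Summation}
By \eqref{series}, the number $I$ depends only on $n=2m+1$. We denote it by $I(m)$.

\begin{prop}\label{sum}
We have $I(m)=N(m)$ for all $m\ge0$.
\end{prop}

\begin{proof}
Let $m=0$. The exponent in \eqref{series} is $0$ if $j=0$, is $1$ if $i=0<j$, and is $2$ if $i\ge1$. Hence
\begin{align*}
I(0)&=\frac{\epsilon_F}{\epsilon_K^2}+(q-1)\sum_{j\ge1}\theta q^{-2j}+(q^2-1)\sum_{1\le i\le j}q^{-2i-2j}\\
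&=\frac{q^2(q^3-1)+(q^2-q-1)(q^2+1)+q^2(q+1)}{(q+1)(q^4-1)}=1=N(0).
\end{align*}
For $m\ge1$, comparing the coefficients of each $q^l$ in the definition of $N$ gives
\begin{equation}\label{diff}
N(m)-N(m-1)=\bigl(\lfloor m/2\rfloor+1\bigr)q^m+\sum_{0\le 2k<m}q^{2k}.
\end{equation}
We show that $I$ has the same differences. For $a\in\ZZ$ put
$$\Phi(a)=\sum_{k\ge0}q^{\min(a,4k)-2k}.$$
If $a\le0$, then $\Phi(a)=q^a/(1-q^{-2})$. If $a>0$, splitting the series at $b=\lceil a/4\rceil$ gives $\Phi(a)=(q^{2b}+q^{a+2-2b}-1)/(q^2-1)$. In particular, for $m\ge0$ and $l\ge1$,
\begin{equation}\label{Phi}
\Phi(2m+1)=\frac{q^{m+2}+q^{m+1}-1}{q^2-1},\qquad \Phi(4l-2)=\frac{2q^{2l}-1}{q^2-1}.
\end{equation}
Substituting Proposition \ref{volumes} and $j=i+k$ in \eqref{series}, we obtain
$$I(m)=\mu(0,0)+\theta\,(\Phi(n)-1)+\sum_{i\ge1}\Phi\bigl(\min(n,\,2n-4i)\bigr).$$
The minimum is $n$ for $i\le\lfloor m/2\rfloor$. For larger $i$ it is $4l-2$, where $l=m+1-i$ runs over all integers $\le\lceil m/2\rceil$. The terms with $l\le0$ form a convergent series independent of $m$. So there is a constant $\kappa$, independent of $m$, such that
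$$I(m)=\kappa+\bigl(\theta+\lfloor m/2\rfloor\bigr)\Phi(2m+1)+\sum_{l=1}^{\lceil m/2\rceil}\Phi(4l-2).$$
By \eqref{Phi} we have $\Phi(2m+1)-\Phi(2m-1)=q^m$. Therefore
$$I(m)-I(m-1)=\bigl(\theta+\lfloor m/2\rfloor\bigr)q^m+
\begin{cases}\Phi(2m-1)&\text{if $m$ is even},\\ \Phi(2m)&\text{if $m$ is odd}.\end{cases}$$
In both cases the last term is $(q^{m+1}+q^{2\lceil m/2\rceil}-1)/(q^2-1)$. Since $\theta q^m=q^m-q^{m+1}/(q^2-1)$, the result agrees with \eqref{diff}.
\end{proof}

\section{Computation of the Orbital Integral}\label{analytic}

In this section we write $\Orb_\tau(s)$ as a sum over pairs of $\OO_F$-lattices in $L$, count these pairs, and deduce Theorem \ref{main}.

\subsection{Reduction to lattice counting}
We first choose $g_\tau$. Since $P_\tau(0)P_\tau(1)\ne0$, Lemma \ref{det} at $T=0$ and $T=1$ shows that all four blocks of $g_\tau$ are invertible. So $Hg_\tau H$ contains a matrix $\left(\begin{smallmatrix}1&1\\z&1\end{smallmatrix}\right)$ with $z\in\GL_2(F)$. By the same lemma, $P_\tau$ is the characteristic polynomial of $(1-z)^{-1}$. We may thus identify $F^2$ with $L$ in such a way that $(1-z)^{-1}$ is multiplication by $w$. In other words, we may assume
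$$g_\tau=\mm11t1 .$$
Fix the uniformizer $\varpi=\pi^{-m}t$ of $L$, so that $\OO_L=\OO_F\oplus\OO_F\varpi$.

\begin{lem}\label{pairs}
With $\Lambda$ and $\Lambda'$ running over $\OO_F$-lattices in $L$, we have
$$\Orb_\tau(s)=\sum_{\Lambda:\ \OO_L\Lambda=\OO_L}\ \ \sum_{t\Lambda\subset\Lambda'\subset\Lambda}(-q^{-2s})^{\length(\Lambda/\Lambda')}.$$
\end{lem}

\begin{proof}
For $u_1=(x_1,y_1)$ and $u_2=(x_2,y_2)$ we have
$$u_1^{-1}g_\tau u_2=\mm{x_1^{-1}x_2}{x_1^{-1}y_2}{y_1^{-1}tx_2}{y_1^{-1}y_2}.$$
This equals $g_\tau$ exactly when $x_1=x_2=y_1=y_2$ and this matrix commutes with $t$. So $S=L^\times=\varpi^\ZZ\times\OO_L^\times$. Since $\OO_L^\times$ has volume $1$, we may integrate over $\varpi^\ZZ\backslash(H\times H)$.

The determinant of the above matrix is $\det(x_1^{-1}x_2)\det(y_1^{-1}y_2)\det(1-t)$, and the last factor is a unit. Hence the matrix lies in $\GL_4(\OO_F)$ if and only if its diagonal blocks lie in $\GL_2(\OO_F)$ and its other blocks are integral. This means that
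$$x_1\OO_F^2=x_2\OO_F^2=:\Lambda,\qquad y_1\OO_F^2=y_2\OO_F^2=:\Lambda',\qquad t\Lambda\subset\Lambda'\subset\Lambda .$$
Each such pair of lattices corresponds to a subset of $H\times H$ of volume $1$. On it, with $\ell=\length(\Lambda/\Lambda')$, we have
\begin{equation}\label{weights}
|u_1|=|u_2|=q^{-\ell},\qquad \eta(u_2)=(-1)^\ell .
\end{equation}
Finally, $\varpi^\ZZ$ acts freely on the pairs, and each orbit contains exactly one with $\OO_L\Lambda=\OO_L$.
\end{proof}

\subsection{The count}

\begin{prop}\label{count}
We have
$$\Orb_\tau(s)=\sum_{k=0}^m\sum_{e=0}^{m-k}q^{k+e}\sum_{\ell=e}^{n-e}(-q^{-2s})^\ell .$$
\end{prop}

\begin{proof}
The condition $\OO_L\Lambda=\OO_L$ says that $\Lambda$ lies in $\OO_L$ and contains a unit. Such a lattice has a basis $1+x\varpi,\ \pi^k\varpi$, with $k\ge0$ and $x\in\OO_F/\pi^k$ uniquely determined. So there are $q^k$ lattices for each $k$.

The lattice $(1+x\varpi)^{-1}\Lambda$ contains $1$ and has index $q^k$ in $\OO_L$. It is therefore $R_k=\OO_F\oplus\OO_F\pi^k\varpi$. The Eisenstein equation of $\varpi$ gives
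$$tR_k=\OO_F\pi^{m+k+1}\oplus\OO_F\pi^m\varpi .$$
Thus $t\Lambda\subset\Lambda$ if and only if $k\le m$. In that case $\Lambda$ has a basis $f_1,f_2$ such that $\pi^af_1,\pi^bf_2$ is a basis of $t\Lambda$, where $a=m-k$ and $b=m+k+1$.

The lattices between $t\Lambda$ and $\Lambda$ are now listed, each once, by the bases
$$\pi^{a-r}f_1+yf_2,\quad \pi^{r'}f_2\qquad(0\le r\le a,\ \ 0\le r'\le b),$$
where $y\in\OO_F/\pi^{r'}$ is killed by $\pi^r$. There are $q^{\min(r,r')}$ choices of $y$, and $\length(\Lambda/\Lambda')=a-r+r'$. For $0\le e\le a$, as $(r,r')$ runs over the pairs with $\min(r,r')=e$, this length takes each value from $e$ to $a+b-e=n-e$ exactly once. The formula follows from Lemma \ref{pairs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The innermost sum in Proposition \ref{count} splits into $m+1-e$ pairs of consecutive terms, each of the form
$$(-1)^e\bigl(q^{-2s\ell}-q^{-2s(\ell+1)}\bigr).$$
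At $s=0$ such a pair has value $0$ and derivative $(-1)^e\,2\ln q$. Putting $l=k+e$, we get $\Orb_\tau(0)=0$ and
$$\frac1{2\ln q}\left.\frac{d}{ds}\right|_{s=0}\Orb_\tau(s)=\sum_{0\le e\le l\le m}(-1)^e(m+1-e)q^l=N(m).$$
By Proposition \ref{sum}, this is the right side of \eqref{afl}.
\end{proof}

\begin{rem}\label{other}
We finish with the pairs that do not satisfy \eqref{hyp}. Write $\bar\varphi(x)=\varphi(\bar x)$. The pairs $(\varphi_1,\varphi_1)$ and $(\varphi_1,\bar\varphi_1)$ have $w=1$ and $w=0$. They are not regular semisimple, and the conjecture does not concern them.

Every other pair that fails \eqref{hyp} has the form $(\varphi_1,\bar\varphi_2)$ with $(\varphi_1,\varphi_2)$ as in \eqref{hyp}. Conjugating $\varphi_2$ replaces $p_2$ by $1-p_2$, and hence $g_\tau$ by $Jg_\tau$, where $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\in\GL_4(\OO_F)$. The substitution $u_1\mapsto Ju_1J$ turns the orbital integral of $Jg_\tau$ into \eqref{orb} with $|u_1^{-1}u_2|^s$ in place of $|u_1u_2|^s$. By \eqref{weights} this factor is $1$ on the support. So the orbital integral of $Jg_\tau$ equals $\Orb_\tau(0)=0$ for every $s$. The vanishing of its derivative is also noted in \cite{Li19}. Since the integral in \eqref{afl} is always positive, that identity has to be read under \eqref{hyp}.
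\end{rem}

\end{document}
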